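\documentclass{amsart}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\catC}{\cat{C}}
\newcommand{\catD}{\cat{D}}
\newcommand{\catV}{\cat{V}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\relto}{\nrightarrow}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Equiv}{Equiv}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\CP}{CP}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
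\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Completely positive relations and groupoids]{Completely positive relations and regular categories of groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Over a Goursat category, relations between internal groupoids are known to coincide with completely positive relations. We extend this correspondence to every regular category whose groupoids form a regular category: relations between groupoids are then completely positive relations up to support. We characterise these categories, by a Mal'tsev condition in the case of varieties, and show that they form a strictly larger class than the Goursat categories. Over an arbitrary regular category, completely positive relations are spans of groupoids up to covers. Connectors, unlike groupoids, form a regular category only in the Goursat case.
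\end{abstract}
\maketitle

\section{Introduction}

An internal groupoid in a regular category $\catC$ can be looked at in two ways. It is an object of the category $\Gpd(\catC)$, whose exactness properties are a subject of categorical algebra. It is also a special dagger Frobenius structure in the monoidal category $\Rel(\catC)$ of relations~\cite{HCC,HT}, and so an object of the category $\CP(\Rel(\catC))$ of completely positive morphisms, a construction from quantum theory~\cite{CHK}. The two views are linked by an equivalence
\begin{equation}\label{eq:known}
  \Rel(\Gpd(\catC)) \simeq \CP(\Rel(\catC)),
\end{equation}
proved by Heunen and Tull for regular Mal'tsev categories~\cite{HT}, and by Gran, Heunen and Tull for Goursat, or $3$-permutable, categories~\cite[Theorem~4.7]{GHT}.

To write down the left-hand side of~\eqref{eq:known} one needs $\Gpd(\catC)$ to be regular. The authors of~\cite{GHT} remark that they know of no class beyond the Goursat categories for which this holds. Their method cannot go further: it computes images of functors in the category of reflexive graphs, and Gran, Rodelo and Tchoffo Nguefeu showed that groupoids are closed under quotients there only in the Goursat case~\cite[Theorem~3.11]{GRN}.

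In this article we determine exactly when $\Gpd(\catC)$ is regular, and extend~\eqref{eq:known} to all those cases. We first show that for \emph{every} regular category $\catC$, the category $\CP(\Rel(\catC))$ consists of spans of groupoids, taken up to functors that are surjective on morphisms (in Section~\ref{sec:cp}). Our main result, Theorem~\ref{thm:main}, then says that $\Gpd(\catC)$ is regular if and only if reflexive symmetric relations in $\catC$ generate equivalence relations in a pullback-stable way (as defined in Section~\ref{sec:closures}), if and only if completely positive relations have supports and equality of supports is a congruence $\sim$. In that case there is an isomorphism of monoidal dagger categories
\[
  \Rel(\Gpd(\catC)) \cong \CP(\Rel(\catC))/{\sim}.
\]
The congruence is trivial precisely for Goursat categories, which recovers~\eqref{eq:known}. In all other cases the quotient is unavoidable, because $\CP(\Rel(\catC))$, with its order, is not the category of relations of any regular category (see Section~\ref{sec:groupoids}).

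For a variety $\catV$ the condition is equational: $\Gpd(\catV)$ is regular if and only if $\catV$ has quaternary terms $w_1,\ldots,w_n$, for some $n$, satisfying
\[
  x = w_1(x,y,y,z), \qquad w_i(x,x,z,z) = w_{i+1}(x,y,y,z), \qquad w_n(x,x,z,z) = z
\]
(see Section~\ref{sec:varieties}). This covers all congruence regular and all point-regular varieties, and for each $k$ it covers varieties that are not $k$-permutable. So the Goursat categories are not the largest class with a regular category of groupoids. We also show that the larger class is closed under $\catC \mapsto \Gpd(\catC)$, so that the main theorem applies to $n$-fold categories (in Section~\ref{sec:higher}). For connectors the outcome is different: they form a regular category only when $\catC$ is Goursat (in Section~\ref{sec:connectors}).

The closest earlier work beyond the Goursat setting that we know of is by Everaert~\cite{Everaert}. Motivated by descent theory, he asked when the category of regular epimorphisms in $\catC$ is regular, and gave sufficient conditions that hold in all ideal determined categories. For exact $\catC$ this is the category of equivalence relations. Our results answer his question for varieties, and show that regularity always passes from equivalence relations to arbitrary groupoids. The existence of generated equivalence relations in regular categories was studied by Bourn~\cite{Bourn}. Our use of supports follows the passage from completely positive maps between finite-dimensional C*-algebras to quantum relations, which is a full dagger functor~\cite[Proposition~3.5]{Verdon}.

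We do not settle whether $\Gpd(\catC)$ must be exact when it is regular and $\catC$ is exact.

\section{Relations and Frobenius structures}\label{sec:preliminaries}

This section fixes notation and states the known results that we build on. Throughout the article $\catC$ is a regular category.

\subsection*{Regular categories}

The \emph{image} of a morphism is the least subobject through which it factors. A finitely complete category is regular if and only if all images exist and are preserved by pullback~\cite[A1.3]{Johnstone}. Arguments with elements in $\catC$ are to be read in its regular logic.

The category $\Rel(\catC)$ has subobjects of $X \times Y$ as morphisms $X \relto Y$, ordered by inclusion. It is a symmetric monoidal dagger category under the product of $\catC$ and the converse $R \mapsto R^\circ$. Its left adjoint morphisms are the graphs of morphisms $f$ of $\catC$, the right adjoint being $f^\circ$~\cite[A3.2]{Johnstone}. For a finitely complete category $\catD$, isomorphism classes of spans likewise form a symmetric monoidal dagger category $\Span(\catD)$. If $\catD$ is regular, taking images is a full symmetric monoidal dagger functor $\Span(\catD) \to \Rel(\catD)$.

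We write $\Eq(f)$ for the kernel pair of $f$, and $f^{-1}(R)$ and $f(R)$ for the inverse and direct image of a relation along $f \times f$. A \emph{tolerance} is a reflexive symmetric relation, and a \emph{preorder} is a reflexive transitive one. A relation is \emph{positive} if it has the form $Q^\circ \circ Q$. The category $\catC$ is \emph{Goursat} if every positive relation is transitive. Equivalently, $q(K)$ is transitive for every equivalence relation $K$ and regular epimorphism $q$; equivalently again, equivalence relations are $3$-permutable~\cite{CKP}.

\subsection*{Internal groupoids}

An internal groupoid $G$ has an object $G_0$ of objects, an object $G_1$ of morphisms, and source and target maps $s,t \colon G_1 \to G_0$. We write $1_x$ for identities, $a^{-1}$ for inverses, and $ab$ for the composite, which is defined when $s(a)=t(b)$. An equivalence relation $R$ on $X$ is a groupoid, written $(X,R)$, and $(X, X \times X)$ is the \emph{indiscrete} groupoid. With internal functors as morphisms we get full subcategories
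\[
  \Equiv(\catC) \subseteq \Gpd(\catC) \subseteq \Cat(\catC).
\]
In all three, finite limits and hence monomorphisms are levelwise. The subobjects of $G$ in $\Gpd(\catC)$, its \emph{subgroupoids}, correspond to the subobjects of $G_1$ closed under inverses and composition.

For a functor $F \colon K \to G$, write $[F] \leq G_1$ for the image of $F_1$ in $\catC$. It need not be closed under composition. If $P^*F$ is the pullback of $F$ along a functor $P \colon B \to G$, then regularity of $\catC$ gives
\begin{equation}\label{eq:pullback}
  [P^*F] = P^{-1}[F],
\end{equation}
where $P^{-1}$ is inverse image along $P_1$.

\subsection*{Complete positivity}

Special dagger Frobenius structures in $\Rel(\catC)$ are the same as groupoids in $\catC$~\cite[Theorem~3.4]{HT}. The structure belonging to $A$ lives on $A_1$, its multiplication $\mu_A$ is the graph of composition, and the tensor product of two structures belongs to the product groupoid. We may therefore phrase the $\CP$ construction directly in terms of groupoids.

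\begin{definition}
  Let $A$ and $B$ be groupoids. The \emph{Choi relation} of $R \colon A_1 \relto B_1$ is the relation
  \[
    C(R) = (\id \otimes \mu_B) \circ (\id \otimes R \otimes \id) \circ (\mu_A^\circ \otimes \id)
  \]
  on $A_1 \times B_1$, and $R$ is \emph{completely positive} if $C(R)$ is positive. Groupoids and completely positive relations form the category $\CP(\Rel(\catC))$, whose composition, tensor product, dagger and order are those of $\Rel(\catC)$.
\end{definition}

\section{Completely positive relations}\label{sec:cp}

Completely positive relations were described in~\cite[Corollary~3.8]{HT} under the assumption that all tolerances are positive, and in~\cite{GHT} for Goursat categories. This section describes them with no assumption on $\catC$.

\begin{definition}
  For a groupoid $G$ and a subobject $H \leq G_1$, put
  \[
    \rho(H) = \sem{ (a,b) \in G_1 \times G_1 \mid t(a)=t(b) \wedge b^{-1}a \in H }.
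  \]
\end{definition}

We have $h \in H$ if and only if $\rho(H)(h,1_{t(h)})$. Hence $\rho$ preserves and reflects inclusions. For a functor $P \colon B \to G$, the definition also gives
\begin{equation}\label{eq:rho}
  \rho(P^{-1}H) = \Eq(t) \cap P_1^{-1}(\rho(H)).
\end{equation}

\begin{lemma}\label{lem:rho}
  Let $G$, $A$ and $B$ be groupoids in $\catC$.
  \begin{enumerate}
    \item[(a)] A subobject $H \leq G_1$ is a subgroupoid if and only if $\rho(H)$ is symmetric and transitive.
    \item[(b)] For $R \colon A_1 \relto B_1$, the automorphism $(a,b) \mapsto (a,b^{-1})$ of $A_1 \times B_1$ carries $C(R)$ to the relation $\rho(R)$ formed in the groupoid $A \times B$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Necessity is clear. Conversely, let $a \in H$. Then $\rho(H)(a,1_{t(a)})$, and symmetry gives $a^{-1} \in H$. If also $b \in H$ and $ab$ is defined, then $\rho(H)(ab,a)$, and transitivity gives $ab \in H$.

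  (b) By definition $C(R)$ relates $(a,b)$ to $(a',b')$ when $a=a'x$ and $b'=yb$ for some $(x,y) \in R$. With $c=b^{-1}$ and $c'=b'^{-1}$, this says that $(a'^{-1}a, c'^{-1}c)$ is defined and lies in $R$.
\end{proof}

For indiscrete groupoids the next result reduces to the familiar link between positive tolerances and images of equivalence relations; compare~\cite{Lipparini}.

\begin{proposition}\label{prop:positive}
  Let $G$ be a groupoid and $H \leq G_1$. Then $\rho(H)$ is positive if and only if $H=[F]$ for some functor $F \colon K \to G$ between groupoids.
\end{proposition}
\begin{proof}
  Suppose $H=[F]$, and define $Q \colon G_1 \relto G_1 \times K_0$ by
  \[
    Q(a,(c,k)) \iff (\exists x \in K_1)\ t(x)=k \wedge s(c)=F(k) \wedge a = c\,F(x).
  \]
  If $Q$ relates both $a$ and $b$ to $(c,k)$, with witnesses $x$ and $y$, then $t(a)=t(b)$ and $b^{-1}a=F(y^{-1}x) \in H$. If conversely $b^{-1}a=F(x)$, then $Q$ relates both $a$ and $b$ to $(b,t(x))$, with witnesses $x$ and $1_{t(x)}$. Thus $\rho(H)=Q^\circ \circ Q$.

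  Now suppose $\rho(H)=Q^\circ \circ Q$ for some $Q \leq G_1 \times Z$. Let $K$ be the kernel pair of the projection $Q \to Z$. As a groupoid, it has one morphism $(a,z) \to (b,z)$ for any two such elements of $Q$. In this situation $\rho(H)(a,b)$ holds, so we may define $F \colon K \to G$ by sending the object $(a,z)$ to $s(a)$, and the morphism $(a,z) \to (b,z)$ to $b^{-1}a$. This is a functor because $(c^{-1}b)(b^{-1}a)=c^{-1}a$, and $[F] \leq H$. If $h \in H$, then $\rho(H)(h,1_{t(h)})$, so $K$ has a morphism $(h,z) \to (1_{t(h)},z)$ for some $z$. It is sent to $h$. Hence $[F]=H$.
\end{proof}

Call a functor $F$ a \emph{cover} if $F_1$ is a regular epimorphism. Covers include the isomorphisms and are closed under composition and pullback. Identify two spans $K \to A \times B$ and $K' \to A \times B$ when there are covers $L \to K$ and $L \to K'$ that agree over $A \times B$, and write $\Span_{\mathrm{c}}(\Gpd(\catC))$ for the resulting quotient of $\Span(\Gpd(\catC))$. Such quotients are studied in general in~\cite{HSTY}.

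\begin{theorem}\label{thm:spans}
  For every regular category $\catC$, sending a span $F \colon K \to A \times B$ to the relation $[F] \colon A_1 \relto B_1$ gives an isomorphism of symmetric monoidal dagger categories
  \[
    \Span_{\mathrm{c}}(\Gpd(\catC)) \cong \CP(\Rel(\catC)).
  \]
\end{theorem}
\begin{proof}
  The functor $A \mapsto A_1$ preserves finite limits. So $F \mapsto [F]$ is a composite of symmetric monoidal dagger functors $\Span(\Gpd(\catC)) \to \Span(\catC) \to \Rel(\catC)$. By Lemma~\ref{lem:rho}(b) and Proposition~\ref{prop:positive}, its values on spans from $A$ to $B$ are exactly the completely positive relations from $A$ to $B$.

  Precomposing $F$ with a cover does not change $[F]$. Conversely, if $[F]=[F']$, then by~\eqref{eq:pullback} both projections out of the pullback of $F$ and $F'$ are covers. So two spans give the same relation exactly when they are identified in $\Span_{\mathrm{c}}(\Gpd(\catC))$.
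\end{proof}

\section{Stable closures}\label{sec:closures}

To get from $[F]$ to an image in $\Gpd(\catC)$ we must close it under composition, in a way that commutes with pullbacks. This section isolates the property of $\catC$ that makes this possible.

\begin{definition}\label{def:closure}
  A \emph{stable closure} of a tolerance $T$ on $X$ is an equivalence relation $T^* \geq T$ on $X$ such that
  \begin{equation}\label{eq:stable}
    R \cap f^{-1}(T) \leq S \quad\implies\quad R \cap f^{-1}(T^*) \leq S
  \end{equation}
  for all morphisms $f \colon Y \to X$ and all equivalence relations $R,S$ on $Y$. We say that $\catC$ \emph{has stable closures} if every tolerance has one.
\end{definition}

Taking $f=\id$ and $R=X \times X$ shows that $T^*$ is the least equivalence relation containing $T$. The case $f=\id$ with $R$ arbitrary is a form of the tolerance intersection property, which characterises congruence modular varieties~\cite{CHL}. Allowing arbitrary $f$ makes the condition stronger.

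\begin{lemma}\label{lem:positive}
  If every positive tolerance in $\catC$ has a stable closure, then $\catC$ has stable closures.
\end{lemma}
\begin{proof}
  Let $T$ be a tolerance on $X$. Then $T \circ T$ is a positive tolerance containing $T$, and we claim that $(T \circ T)^*$ is a stable closure of $T$. Assume $R \cap f^{-1}(T) \leq S$ as in~\eqref{eq:stable}. It suffices to prove $R \cap f^{-1}(T \circ T) \leq S$.

  Define $Q \colon X \times Y \relto Y$ by
  \[
    Q((x,y),y') \iff T(x,f(y')) \wedge R(y,y').
  \]
  Then $P=Q^\circ \circ Q$ is a positive tolerance on the domain $W \leq X \times Y$ of $Q$. Put $g(y)=(f(y),y)$. Since $Q(g(y),y)$, this is a morphism $g \colon Y \to W$. By assumption $Q(g(y),y')$ implies $S(y,y')$. Hence $g^{-1}(P) \leq S$, and so $g^{-1}(P^*) \leq S$.

  Now let $R(y,y')$, $T(f(y),x)$ and $T(x,f(y'))$. Then $Q$ relates $w=(x,y)$ to both $y$ and $y'$. So $P(g(y),w)$ and $P(w,g(y'))$, whence $P^*(g(y),g(y'))$ and $S(y,y')$.
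\end{proof}

\begin{example}
  In a Goursat category each positive tolerance is its own stable closure, so Goursat categories have stable closures. The category $\cat{Set}$ does not: the tolerance $|x-y| \leq 1$ on $\{0,1,2\}$ generates the total relation, but restricts to equality on $\{0,2\}$.
\end{example}

We record two consequences for later use.

\begin{lemma}\label{lem:preorders}
  If $\catC$ has stable closures, then every preorder in $\catC$ is symmetric, and $\Cat(\catC)=\Gpd(\catC)$.
\end{lemma}
\begin{proof}
  Let $P$ be a preorder on $X$, written $\preceq$. Define a tolerance $T$ on the object $P$ by
  \[
    T((a,b),(a',b')) \iff (\exists c \in X)\ a \preceq c \preceq b \,\wedge\, a' \preceq c \preceq b'.
  \]
  The diagonal $d \colon X \to P$ satisfies $d^{-1}(T)=P \cap P^\circ$. This is an equivalence relation, so $d^{-1}(T^*) \leq P \cap P^\circ$. If $a \preceq b$, then $T$ relates $(a,a)$ to $(a,b)$, and $(a,b)$ to $(b,b)$. Hence $P \leq d^{-1}(T^*) \leq P^\circ$.

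  The second claim follows because, in a regular category, all preorders are symmetric if and only if all internal categories are groupoids~\cite{MRV}.
\end{proof}

The other consequence is Gumm's Shifting Lemma~\cite{Gumm}. The proof is the standard one that derives modularity from the tolerance intersection property.

\begin{lemma}\label{lem:shifting}
  Suppose $\catC$ has stable closures, and let $R,S,E$ be equivalence relations on one object with $R \cap S \leq E$. If $R(x,y)$, $R(u,v)$, $S(x,u)$ and $S(y,v)$, then $E(x,y)$ implies $E(u,v)$.
\end{lemma}
\begin{proof}
  Put $D=R \cap E$. Then $T=(S \circ D) \cap (D \circ S)$ is a tolerance containing $S$ and $D$. If $(a,b) \in R \cap T$, there is $c$ with $D(a,c)$ and $S(c,b)$. Then $(c,b) \in R \cap S \leq E$, so $E(a,b)$. Thus $R \cap T \leq E$, and so $R \cap T^* \leq E$. The hypotheses, together with $E(x,y)$, put $(u,v)$ in $R \cap T^*$.
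\end{proof}

\section{Groupoids}\label{sec:groupoids}

We can now generate subgroupoids, without assuming that $\catC$ has unions or colimits. Following~\cite{HT}, say that $H \leq G_1$ \emph{respects inverses} if $h \in H$ implies $h^{-1} \in H$ and $1_{s(h)} \in H$. Every subobject of the form $[F]$ respects inverses.

\begin{proposition}\label{prop:generate}
  Suppose $\catC$ has stable closures, and let $H \leq G_1$ respect inverses. Then there is a subgroupoid $\gen{H}$ of $G$ such that, for every functor $P \colon B \to G$ between groupoids, $P^{-1}\gen{H}$ is the least subgroupoid of $B$ containing $P^{-1}H$. Moreover $\rho(\gen{H})$ is the least symmetric transitive relation containing $\rho(H)$.
\end{proposition}
\begin{proof}
  Since $H$ respects inverses, $\rho(H)$ is a tolerance on $D=\sem{a \in G_1 \mid 1_{s(a)} \in H}$. Let $E$ be its stable closure. As a relation on $G_1$, it is the least symmetric transitive one containing $\rho(H)$. In particular $E \leq \Eq(t)$.

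  We first show that $E$ is invariant under left translation. Put
  \[
    Y=\sem{(g,a) \in G_1 \times D \mid s(g)=t(a)}.
  \]
  Composition restricts to $m \colon Y \to D$, because $s(ga)=s(a)$. From $(gb)^{-1}(ga)=b^{-1}a$ we get $\Eq(\pi_1) \cap \pi_2^{-1}(\rho(H)) \leq m^{-1}(E)$. By~\eqref{eq:stable} we may replace $\rho(H)$ by $E$ here. That is,
  \begin{equation}\label{eq:invariant}
    E(a,b) \wedge s(g)=t(a) \implies E(ga,gb).
  \end{equation}

  Define $\gen{H}=\sem{a \in G_1 \mid E(a,1_{t(a)})}$. If $t(a)=t(b)$, then~\eqref{eq:invariant}, used with $g=b^{-1}$ and with $g=b$, shows that $E(a,b)$ is equivalent to $E(b^{-1}a,1_{s(b)})$. Hence $E=\rho(\gen{H})$. So $\gen{H}$ contains $H$, and it is a subgroupoid by Lemma~\ref{lem:rho}(a).

  For a functor $P \colon B \to G$, the subgroupoid $P^{-1}\gen{H}$ contains $P^{-1}H$. Let $L$ be any subgroupoid of $B$ containing $P^{-1}H$. Then $\rho(L)$ restricts to an equivalence relation on $P^{-1}D$, and $\Eq(t) \cap P_1^{-1}(\rho(H)) \leq \rho(L)$ by~\eqref{eq:rho}. Applying~\eqref{eq:stable} to $P_1 \colon P^{-1}D \to D$ gives
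  \[
    \rho(P^{-1}\gen{H}) = \Eq(t) \cap P_1^{-1}(E) \leq \rho(L).
  \]
  Therefore $P^{-1}\gen{H} \leq L$.
\end{proof}

On the monoidal side, generation corresponds to the following notion.

\begin{definition}
  The \emph{support} of a morphism $R$ of $\CP(\Rel(\catC))$, if it exists, is the least completely positive relation containing $R$ whose Choi relation is idempotent. We write $R \sim R'$ when $R$ and $R'$ are parallel and have the same support.
\end{definition}

Positive relations are symmetric, and a symmetric relation is idempotent exactly when it is transitive, in which case it is positive. So by Lemma~\ref{lem:rho}, the completely positive relations from $A$ to $B$ with idempotent Choi relation are the subgroupoids of $A \times B$. In particular, for a span $F \colon K \to A \times B$, \emph{the support of $[F]$ is the image of $F$ in $\Gpd(\catC)$}, and either exists if the other does.

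\begin{theorem}\label{thm:main}
  For a regular category $\catC$ the following are equivalent:
  \begin{enumerate}
    \item[(a)] $\Gpd(\catC)$ is regular;
    \item[(b)] $\Cat(\catC)$ is regular;
    \item[(c)] $\Equiv(\catC)$ is regular;
    \item[(d)] $\catC$ has stable closures;
    \item[(e)] every morphism of $\CP(\Rel(\catC))$ has a support, and $\sim$ is compatible with composition.
  \end{enumerate}
  When they hold, taking supports is a full functor $\CP(\Rel(\catC)) \to \Rel(\Gpd(\catC))$, and induces an isomorphism of symmetric monoidal dagger categories
  \[
    \CP(\Rel(\catC))/{\sim} \;\cong\; \Rel(\Gpd(\catC)).
  \]
\end{theorem}
\begin{proof}
  (a) or (b) $\Rightarrow$ (c). Let $F$ be a morphism of $\Equiv(\catC)$. Its image in the larger category is a subobject of an equivalence relation, and hence a preorder $(X,P)$. Since $F$ also factors through $(X,P \cap P^\circ)$, this preorder is symmetric. So the full subcategory $\Equiv(\catC)$ is closed under images as well as finite limits, and is therefore regular.

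  (c) $\Rightarrow$ (d). By Lemma~\ref{lem:positive} it suffices to treat a tolerance $T=Q^\circ \circ Q$ on $X$, where $Q \leq X \times Z$. As $T$ is reflexive, the projection $q \colon Q \to X$ is a regular epimorphism. Let $K$ be the kernel pair of $Q \to Z$. Then $q$ defines a functor $F \colon (Q,K) \to (X,X \times X)$ with $[F]=T$. Its image in $\Equiv(\catC)$ has the form $(X,E)$ with $T \leq E$.

  Suppose $R \cap f^{-1}(T) \leq S$ as in~\eqref{eq:stable}, and let $F'$ be the pullback of $F$ along $f \colon (Y,R) \to (X,X \times X)$. By~\eqref{eq:pullback} we have $[F']=R \cap f^{-1}(T)$, so $F'$ factors through $(Y,R \cap S)$. By regularity the image of $F'$ is $(Y,R \cap f^{-1}(E))$. Hence $R \cap f^{-1}(E) \leq S$, and $E$ is a stable closure of $T$.

  (d) $\Rightarrow$ (a) and (b). Let $F \colon K \to G$ be a functor between groupoids, and $H=[F]$. By Proposition~\ref{prop:generate} and~\eqref{eq:pullback}, the pullback of $F$ along any $P \colon B \to G$ has image $P^{-1}\gen{H}$. So images in $\Gpd(\catC)$ exist and are preserved by pullback. This proves (a), and (b) follows by Lemma~\ref{lem:preorders}.

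  (a) $\Rightarrow$ (e). Taking images is a full symmetric monoidal dagger functor
  \[
    \Span(\Gpd(\catC)) \to \Rel(\Gpd(\catC))
  \]
  that is the identity on objects. It sends $F$ to the support of $[F]$, which depends only on $[F]$. By Theorem~\ref{thm:spans} it therefore factors through a full symmetric monoidal dagger functor $\CP(\Rel(\catC)) \to \Rel(\Gpd(\catC))$ sending each morphism to its support. This functor identifies $R$ and $R'$ exactly when $R \sim R'$. That proves (e), and also the final statement of the theorem.

  (e) $\Rightarrow$ (a). Regard a functor $F \colon K \to G$ as a span from the terminal groupoid to $G$. Then $[F]$ is completely positive, and its support $H$ is the image of $F$. For a functor $P \colon B \to G$, the relation $P_1^\circ$ comes from the span $(P,\id)$, and so is completely positive too. Composing $[F] \sim H$ with $P_1^\circ$ gives $P^{-1}[F] \sim P^{-1}H$. The left-hand side is $[P^*F]$, and the right-hand side is a subgroupoid, hence its own support. So $P^{-1}H$ is the image of $P^*F$.
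\end{proof}

\begin{remark}
  Under these conditions, Proposition~\ref{prop:generate} and Lemma~\ref{lem:rho}(b) show that the Choi relation of the support of $R$ is the least self-adjoint idempotent containing $C(R)$. It thus plays the role of the support projection of a Choi matrix in~\cite{Verdon}.
\end{remark}

Next we determine when the quotient can be omitted. Heunen and Tull showed that if all tolerances are positive, then~\eqref{eq:known} forces $\catC$ to be Mal'tsev~\cite[Section~4]{HT}. The following needs no such assumption. Its first two implications reprove~\cite[Theorem~4.7]{GHT}.

\begin{theorem}\label{thm:sharp}
  For a regular category $\catC$ the following are equivalent:
  \begin{enumerate}
    \item[(a)] $\catC$ is Goursat;
    \item[(b)] every morphism of $\CP(\Rel(\catC))$ is its own support;
    \item[(c)] $\CP(\Rel(\catC))$ is equivalent, as an order-enriched category, to $\Rel(\catD)$ for some regular category $\catD$.
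  \end{enumerate}
\end{theorem}
\begin{proof}
  If $\catC$ is Goursat, all positive relations are idempotent, which gives (b). If (b) holds then $\sim$ is equality, and Theorem~\ref{thm:main} gives (c) with $\catD=\Gpd(\catC)$.

  Assume (c). Let $q \colon Y \to X$ be a regular epimorphism and $K$ an equivalence relation on $Y$. Let $G$ be the indiscrete groupoid on $X$, and $F \colon (Y,K) \to G$ the functor given by $q$, so that $[F]=q(K)$. The span $(F,F)$ yields the completely positive relation $e=\sem{(h,h) \mid h \in q(K)} \leq \id_G$.

  In $\Rel(\catD)$ every morphism below an identity is a split idempotent. So there are a groupoid $A$ and completely positive relations $j \colon A_1 \relto G_1$ and $r \colon G_1 \relto A_1$ with $r \circ j=\id$ and $j \circ r=e \leq \id$. Then $j$ is left adjoint to $r$ in $\Rel(\catC)$. Hence $j$ is a morphism of $\catC$ and $r=j^\circ$, and the two equations say that $j$ is monic with image $q(K)$.

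  By Theorem~\ref{thm:spans} the graph of $j$ has the form $[F']$ for a functor $F'$ into $A \times G$. It is therefore closed under taking identities at sources and targets:
  \[
    j(1_{s(a)})=1_{s(j(a))}, \qquad j(1_{t(a)})=1_{t(j(a))}.
  \]
  If $j(a)j(b)$ is defined, it follows that $j(1_{s(a)})=j(1_{t(b)})$, so $ab$ is defined. It also follows that $j(ab)$ has the same source and target as $j(a)j(b)$. As $G$ is indiscrete, the two are equal. Thus $q(K)$ is transitive, and $\catC$ is Goursat.
\end{proof}

\section{Varieties}\label{sec:varieties}

In this section we translate Theorem~\ref{thm:main} into identities for a finitary variety of algebras, and use them to find examples that are not Goursat.

\begin{theorem}\label{thm:varieties}
  For a variety $\catV$ the following are equivalent:
  \begin{enumerate}
    \item[(a)] $\Gpd(\catV)$ is regular;
    \item[(b)] for some $n \geq 1$ there are quaternary terms $w_1,\ldots,w_n$ such that $\catV$ satisfies
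    \begin{align*}
      x &= w_1(x,y,y,z), \\
      w_i(x,x,z,z) &= w_{i+1}(x,y,y,z) \qquad (1 \leq i < n), \\
      w_n(x,x,z,z) &= z;
    \end{align*}
    \item[(c)] for some $n \geq 1$ there are quaternary terms $r_1,\ldots,r_n$ such that $\catV$ satisfies the identities $r_i(x,y,y,z)=r_i(x,z,z,z)$ and the implication
    \[
      \bigwedge_{i=1}^n r_i(x,x,z,z)=r_i(x,z,z,z) \implies x=z.
    \]
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{thm:main} we may read (a) as saying that $\catV$ has stable closures.

  (a) $\Rightarrow$ (b). Let $X$ be the free algebra on $x,y,z$, and $Y$ its subalgebra generated by $x,z$. Let $Q \leq X \times Y$ be generated by $(x,x)$, $(y,x)$, $(y,z)$ and $(z,z)$. Its elements are the pairs
  \[
    \big(w(x,y,y,z),\, w(x,x,z,z)\big)
  \]
  for quaternary terms $w$. As $Q$ projects onto $X$, the relation $T=Q^\circ \circ Q$ is a tolerance on $X$. It contains $(x,y)$ and $(y,z)$, so $T^*(x,z)$.

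  The relation $N=Q \cap (Y \times Y)$ on $Y$ is reflexive. The union $S$ of its powers is a preorder in $\catV$, and hence a congruence by Lemma~\ref{lem:preorders}. The restriction of $T$ to $Y$ is $N^\circ \circ N \leq S$. Applying~\eqref{eq:stable} to the inclusion $Y \to X$ gives $S(x,z)$. So there is a chain $x=u_0,\ldots,u_n=z$ with $n \geq 1$ and $(u_{i-1},u_i) \in N$. Choose terms $w_i$ with $u_{i-1}=w_i(x,y,y,z)$ and $u_i=w_i(x,x,z,z)$. The equations of (b) then hold between elements of the free algebra, and so are identities of $\catV$.

  (b) $\Rightarrow$ (c). Take $r_i=w_i$. By (b), $w_i(x,y,y,z)$ does not depend on $y$. Under the premise of the implication,
  \[
    x=w_1(x,z,z,z)=w_1(x,x,z,z)=w_2(x,z,z,z)=\cdots=w_n(x,x,z,z)=z.
  \]

  (c) $\Rightarrow$ (a). Let $T$ be a tolerance on $X$, and suppose $R \cap f^{-1}(T) \leq S$ as in~\eqref{eq:stable}. Let $R(a,c)$, $T(f(a),b)$ and $T(b,f(c))$. Put $u_i=r_i(a,a,c,c)$ and $v_i=r_i(a,c,c,c)$. Then $R(u_i,v_i)$. Moreover $T$ relates
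  \[
    f(u_i)=r_i(f(a),f(a),f(c),f(c)) \quad\text{to}\quad r_i(f(a),b,b,f(c))=f(v_i).
  \]
  Hence $S(u_i,v_i)$ for all $i$, and the implication, applied in $Y/S$, gives $S(a,c)$. This shows $R \cap f^{-1}(T \circ T) \leq S$. Since $T \circ T$ is again a tolerance, induction gives $R \cap f^{-1}(T^{2^k}) \leq S$ for all $k$. So the union of the powers of $T$ is a stable closure.
\end{proof}

Recall from~\cite{HM} that a variety is $(n+1)$-permutable if and only if it has ternary terms $p_1,\ldots,p_n$ satisfying
\begin{equation}\label{eq:HM}
  x=p_1(x,z,z), \qquad p_i(x,x,z)=p_{i+1}(x,z,z), \qquad p_n(x,x,z)=z.
\end{equation}

\begin{corollary}\label{cor:necessary}
  If $\Gpd(\catV)$ is regular, then $\catV$ is congruence modular and $(n+1)$-permutable for some $n$.
\end{corollary}
\begin{proof}
  The terms $p_i(x,y,z)=w_i(x,y,z,z)$ satisfy~\eqref{eq:HM}. Modularity follows from Lemma~\ref{lem:shifting}, since a variety is congruence modular exactly when it satisfies the Shifting Lemma~\cite{Gumm}.
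\end{proof}

\begin{example}
  A variety with a constant $0$ is \emph{point-regular} if each congruence is determined by the class of $0$. Such a variety has finitely many binary terms $d_i$ for which $x=z$ is equivalent to $\bigwedge_i d_i(x,z)=0$~\cite{Fichtner}. Then $r_i(x,y,y',z)=d_i(y,y')$ satisfies Theorem~\ref{thm:varieties}(c). This includes the ideal determined varieties treated in~\cite{Everaert}, whose degrees of permutability are unbounded~\cite{BR}.

  A variety is \emph{congruence regular} if each congruence is determined by any one of its classes. It then has finitely many ternary terms $g_i$ for which $x=z$ is equivalent to $\bigwedge_i g_i(x,z,u)=u$~\cite{Csakany}, and we may take $r_i(x,y,y',z)=g_i(y,y',x)$.
\end{example}

Here is a family of examples that can be checked by hand.

\begin{example}\label{ex:chain}
  Fix $k \geq 3$. Let $A$ be the chain $\{0,\ldots,k\}$ with its lattice operations and, for all $i,j \in A$ with $|i-j|=1$, the binary operation
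  \[
    e_{i,j}(y,y')=\begin{cases} i & \text{if } y=y', \\ j & \text{otherwise.} \end{cases}
  \]
  Let $\catV_k$ be the variety generated by $A$. For $1 \leq i \leq k$ put
  \begin{align*}
    w_i(x,y,y',z) &= x \wedge \big(z \vee e_{k-i+1,k-i}(y,y')\big), \\
    w_{k+i}(x,y,y',z) &= z \wedge \big(x \vee e_{i-1,i}(y,y')\big).
  \end{align*}
  In $A$ we have
  \begin{align*}
    w_i(x,y,y,z) &= x \wedge (z \vee (k-i+1)), & w_i(x,x,z,z) &= x \wedge (z \vee (k-i)), \\
    w_{k+i}(x,y,y,z) &= z \wedge (x \vee (i-1)), & w_{k+i}(x,x,z,z) &= z \wedge (x \vee i).
  \end{align*}
  The equations on the right hold by definition if $x \neq z$, and by absorption if $x=z$. These values run from $x$ through $x \wedge z$ to $z$, so $w_1,\ldots,w_{2k}$ satisfy Theorem~\ref{thm:varieties}(b). Hence $\Gpd(\catV_k)$ is regular.

  On the other hand, $T=\{(x,y) \mid |x-y| \leq 1\}$ is a subalgebra of $A \times A$: the lattice operations preserve it, and $e_{i,j}$ only takes the values $i$ and $j$. Consider the kernels of the two projections $T \to A$. A step along either of them leaves one coordinate unchanged. So after $l \geq 1$ steps from $(0,0)$, both coordinates are at most $l$ and one is at most $l-1$. Thus $(k,k)$ cannot be reached in $k$ steps, although the join of the two kernels is the total relation. Hence $\catV_k$ is not $k$-permutable, and in particular not Goursat.

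  The congruence $\sim$ is visible here. The image of the second kernel under the first projection is $T \circ T$, which omits $(0,k)$. So $T \circ T$ and $A \times A$ are distinct completely positive relations from the terminal groupoid to the indiscrete groupoid on $A$, and both have support $A \times A$.
\end{example}

The converse of Corollary~\ref{cor:necessary} fails.

\begin{example}\label{ex:negative}
  On the chain $0<*<1$ let $m$ be the median operation. Call a triple \emph{Boolean} if it does not contain $*$, and define three more operations:
  \begin{itemize}
    \item $p_1(x,y,z)$ is $x$ if $y=z$ or $(x,y,z)$ is Boolean, and $*$ otherwise;
    \item $p_2(x,y,z)$ is $x+y+z \bmod 2$ if $(x,y,z)$ is Boolean, and $*$ otherwise;
    \item $p_3(x,y,z)=p_1(z,y,x)$.
  \end{itemize}
  These satisfy~\eqref{eq:HM}: the outer two identities hold by definition, and the inner two hold for $x,z \in \{0,1\}$ and have both sides equal to $*$ otherwise. So the variety $\catV$ generated by this algebra is $4$-permutable. It has the majority term $m$, and so is congruence distributive, hence modular.

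  Let $T$ consist of all pairs except $(0,1)$ and $(1,0)$. If one of the four operations takes a value in $\{0,1\}$ at some triple, it takes the same value after each occurrence of $*$ is replaced by $0$ or $1$. Two $T$-related triples have a common such replacement, so $T$ is a tolerance in $\catV$. It generates the total relation, but restricts to equality on the subalgebra $\{0,1\}$. So $T$ has no stable closure, and $\Gpd(\catV)$ is not regular.
\end{example}

\begin{remark}
  Each variety $\catV$ as in Theorem~\ref{thm:varieties} gives further examples that need not be varieties. The $\catV$-algebras in any regular category $\catD$, such as sheaves or compact Hausdorff spaces, form a regular category with finite limits and images computed in $\catD$. It has stable closures. Indeed, let $T$ be a tolerance and $a_0,\ldots,a_{n+1}$ a $T$-chain. By~\eqref{eq:HM}, the $n$ pairs $\big(p_i(a_{i-1},a_i,a_i),\,p_i(a_i,a_i,a_{i+1})\big) \in T$ form a chain from $a_0$ to $a_{n+1}$. So $T^n$ is an equivalence relation. It satisfies~\eqref{eq:stable} by the proof of (c) $\Rightarrow$ (a) with $r_i=w_i$, which needs no quotient $Y/S$ because then $v_1=a$, $u_i=v_{i+1}$ and $u_n=c$.
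\end{remark}

\section{Higher groupoids}\label{sec:higher}

Groupoids in a Goursat category again form a Goursat category, which allows~\eqref{eq:known} to be iterated~\cite{GHT}. In this section we prove the same for categories with stable closures. Everaert proved an analogous statement for categories of regular epimorphisms~\cite[Proposition~3.1]{Everaert}. We need a separate argument, as $\Equiv(\catC)$ need not be exact even if $\catC$ is.

Regard the elements of $X^4$ as $2 \times 2$ matrices.

\begin{definition}
  A \emph{double tolerance} on $X$ is a subobject $M \leq X^4$ that contains the constant matrices, and is closed under exchanging the two rows, under overwriting one row by the other, and under the same operations on columns.
\end{definition}

Write $\col(M),\row(M) \leq X^2$ for the objects of columns and of rows of matrices in $M$. Reading a matrix as a pair of columns makes $M$ a tolerance on $\col(M)$, and we call $M$ \emph{column-transitive} if this tolerance is transitive. \emph{Row-transitivity} is defined likewise. If $M$ is row-transitive, then $\col(M)$ is an equivalence relation on $X$, being the inverse image of $M$ along the diagonal $X \to \row(M)$.

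A \emph{double equivalence relation} is a double tolerance that is transitive in both senses. The objects of $\Equiv(\Equiv(\catC))$ are the pairs $(X,\Lambda)$ with $\Lambda$ a double equivalence relation on $X$. Its morphisms $(X,\Lambda) \to (X',\Lambda')$ are the $f \colon X \to X'$ with $\Lambda \leq f^{-1}(\Lambda')$, where $f$ acts entrywise.

The first lemma is an argument familiar from commutator theory in modular varieties; compare~\cite{Gumm}.

\begin{lemma}\label{lem:transitive}
  Suppose $\catC$ has stable closures. If a double tolerance $M$ is column-transitive and $\col(M)$ is an equivalence relation, then $M$ is row-transitive.
\end{lemma}
\begin{proof}
  Put $B=\col(M)$, and write $\approx$ for $M$ as an equivalence relation on $B$. We must show that $(a,b) \approx (a',b')$ and $(b,c) \approx (b',c')$ imply $(a,c) \approx (a',c')$.

  First apply Lemma~\ref{lem:shifting} on $B$, with $R=\Eq(\pi_1)$, $S=\Eq(\pi_2)$ and $E={\approx}$. This gives
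  \begin{equation}\label{eq:shift}
    B(a,b) \,\wedge\, (b,c) \approx (b,c') \implies (a,c) \approx (a,c').
  \end{equation}
  Next consider the object $Y=\sem{(a,b,c) \mid B(a,b) \wedge B(b,c)}$, with its projections $\pi_{12},\pi_{23},\pi_{13} \colon Y \to B$, and put
  \[
    R=\pi_{12}^{-1}(\approx) \cap \pi_{23}^{-1}(\approx), \qquad S=\Eq(\pi_{12}), \qquad E=\pi_{13}^{-1}(\approx).
  \]
  Then $R \cap S \leq E$ by~\eqref{eq:shift}. Suppose $(a,b) \approx (a',b')$ and $(b,c) \approx (b',c')$. Overwriting a row gives $(b,b) \approx (b',b')$. So Lemma~\ref{lem:shifting} applies to $x=(a,b,b)$, $y=(a',b',b')$, $u=(a,b,c)$ and $v=(a',b',c')$, and yields $(a,c) \approx (a',c')$.
\end{proof}

\begin{lemma}\label{lem:double}
  Suppose $\catC$ has stable closures. Every double tolerance $M$ on $X$ is contained in a double equivalence relation $N$ such that
  \begin{equation}\label{eq:doublestable}
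    \Gamma \cap g^{-1}(M) \leq \Gamma' \quad\implies\quad \Gamma \cap g^{-1}(N) \leq \Gamma'
  \end{equation}
  for all $g \colon Z \to X$ and all double equivalence relations $\Gamma,\Gamma'$ on $Z$.
\end{lemma}
\begin{proof}
  Let $M^{\mathrm{c}}$ be the stable closure of $M$ as a tolerance on $\col(M)$. Each row operation acts on columns by an endomorphism $\varphi$ of $\col(M)$ with $M \leq \varphi^{-1}(M^{\mathrm{c}})$, and hence $M^{\mathrm{c}} \leq \varphi^{-1}(M^{\mathrm{c}})$. So $M^{\mathrm{c}}$ is a column-transitive double tolerance with $\col(M^{\mathrm{c}})=\col(M)$.

  We claim that~\eqref{eq:doublestable} holds with $M^{\mathrm{c}}$ in place of $N$. Assume its premise, and put $W=\col(\Gamma) \cap g^{-1}(\col(M))$. For $w \in W$, the matrix with both columns $w$ lies in $\Gamma \cap g^{-1}(M) \leq \Gamma'$. So $\Gamma$ and $\Gamma'$ restrict to equivalence relations on $W$. Every matrix in $\Gamma \cap g^{-1}(M^{\mathrm{c}})$ has both columns in $W$, and so the claim is~\eqref{eq:stable} for the morphism $g \times g \colon W \to \col(M)$.

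  Define $M^{\mathrm{r}}$ in the same way using rows, and put $N=(M^{\mathrm{r}})^{\mathrm{c}}$. Using the claim once for rows and once for columns gives~\eqref{eq:doublestable}. Now $N$ is column-transitive, and $\col(N)=\col(M^{\mathrm{r}})$ is an equivalence relation because $M^{\mathrm{r}}$ is row-transitive. By Lemma~\ref{lem:transitive}, $N$ is a double equivalence relation.
\end{proof}

Write $\Cat^n(\catC)$ for the category of $n$-fold categories, obtained by applying $\Cat$ to $\catC$ a total of $n$ times.

\begin{theorem}\label{thm:higher}
  If $\catC$ has stable closures, then so does $\Gpd(\catC)$. In that case $\Cat^n(\catC)$ is regular for every $n \geq 0$, and
  \[
    \CP(\Rel(\Cat^n(\catC)))/{\sim} \;\cong\; \Rel(\Cat^{n+1}(\catC)).
  \]
\end{theorem}
\begin{proof}
  We first show that $\Equiv(\Equiv(\catC))$ is regular. Given $f \colon (X,\Lambda) \to (X',\Lambda')$, factor it in $\catC$ as a regular epimorphism $e \colon X \to I$ followed by a monomorphism $j$. The image $M=e(\Lambda)$ is a double tolerance on $I$. Let $N$ be as in Lemma~\ref{lem:double}. Taking $g=\id$ and $\Gamma=I^4$ in~\eqref{eq:doublestable} gives $N \leq j^{-1}(\Lambda')$. So $f$ factors as $e \colon (X,\Lambda) \to (I,N)$ followed by a monomorphism.

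  It suffices to check that no pullback $e'$ of $e$, along any $g \colon (Z,\Gamma) \to (I,N)$, factors through a proper subobject. The morphism underlying $e'$ is a regular epimorphism, and it maps the double equivalence relation on its domain onto $\Gamma \cap g^{-1}(M)$. So a subobject through which $e'$ factors has the form $(Z,\Gamma')$ with $\Gamma \cap g^{-1}(M) \leq \Gamma' \leq \Gamma$. By~\eqref{eq:doublestable}, $\Gamma=\Gamma \cap g^{-1}(N) \leq \Gamma'$, as required.

  By Theorem~\ref{thm:main}, both $\Equiv(\catC)$ and $\Gpd(\catC)$ are regular. The same theorem applied to $\Equiv(\catC)$ now shows that $\Gpd(\Equiv(\catC))$ is regular. Since groupoids and equivalence relations are defined by finite limits, which are levelwise, this category is equivalent to $\Equiv(\Gpd(\catC))$. Applying the theorem to $\Gpd(\catC)$ shows that $\Gpd(\catC)$ has stable closures. The remaining claims follow by induction from Lemma~\ref{lem:preorders} and Theorem~\ref{thm:main}.
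\end{proof}

\section{Connectors}\label{sec:connectors}

Connectors correspond to ternary Frobenius structures in $\Rel(\catC)$ much as groupoids correspond to binary ones~\cite{GHT}. We finish by showing that their regularity nevertheless does not extend past Goursat categories.

\begin{definition}[\cite{BG}]
  A \emph{connector} $(X,R,S,p)$ consists of equivalence relations $R,S$ on $X$ and a morphism $p \colon \sem{(x,y,z) \mid R(x,y) \wedge S(y,z)} \to X$ such that $S(x,p(x,y,z))$ and $R(z,p(x,y,z))$, and such that
  \[
    p(x,y,y)=x, \qquad p(y,y,z)=z, \qquad p(p(x,y,z),u,v)=p(x,y,p(z,u,v))
  \]
  wherever these are defined. The category $\Conn(\catC)$ has as morphisms those morphisms of $\catC$ that preserve $R$, $S$ and $p$.
\end{definition}

Finite limits in $\Conn(\catC)$ are levelwise, so its monomorphisms are the morphisms that are monic in $\catC$. Every object $X$ carries a \emph{discrete} connector, for which $R$ and $S$ are equality. Every equivalence relation $K \leq X \times X$ carries a connector with $R=\Eq(\pi_2)$, $S=\Eq(\pi_1)$, and
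\[
  p((x,y),(x',y),(x',y'))=(x,y').
\]

\begin{theorem}\label{thm:connectors}
  For a regular category $\catC$, the category $\Conn(\catC)$ is regular if and only if $\catC$ is Goursat.
\end{theorem}
\begin{proof}
  If $\catC$ is Goursat, then $\Conn(\catC)$ is a regular, indeed Goursat, category by~\cite[Theorem~3.10]{GRN}.

  Conversely, assume $\Conn(\catC)$ is regular. Let $q \colon X \to Y$ be a regular epimorphism in $\catC$, and $K$ an equivalence relation on $X$. Then $q \times q \colon K \to Y \times Y$ is a morphism of connectors. Factor it as a regular epimorphism $e \colon K \to (I,R',S',p')$ followed by a monomorphism, so that $q(K) \leq I \leq Y \times Y$.

  The identity of $I$ is a morphism from the discrete connector on $I$ to $(I,R',S',p')$. The pullback of $e$ along it is a regular epimorphism that factors through the discrete connector on $q(K)$. Hence $I=q(K)$.

  Let $(u,v)$ and $(v,w)$ lie in $q(K)$, say $(u,v)=e(x,y)$ and $(v,w)=e(y',z)$. In $K$ we have $R((x,y),(y,y))$ and $S((y',y'),(y',z))$. Applying $e$ gives $R'((u,v),(v,v))$ and $S'((v,v),(v,w))$. So $p'((u,v),(v,v),(v,w))$ is an element of $I$. It equals $(u,w)$, because $I \to Y \times Y$ is a morphism of connectors. Thus $q(K)$ is transitive, and $\catC$ is Goursat.
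\end{proof}

\begin{example}
  For the varieties $\catV_k$ of Example~\ref{ex:chain}, the category of $n$-fold groupoids is regular for every $n$, whereas $\Conn(\catV_k)$ is not.
\end{example}

\end{document}
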